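\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQbar}{\overline{\mathbb Q}}
\newcommand{\FFbar}{\overline{\mathbb F}}
\newcommand{\coH}{\mathrm H}
\newcommand{\tm}{\mathsf m}
\newcommand{\symgp}{\mathfrak S}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\de}{\mathrm d}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
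\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title[Twisted Kloosterman moments]{A Short Proof of Potential Automorphy and Modularity for Twisted Kloosterman Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lim, Tu and Yu attached potentially automorphic Galois representations to the quadratic twists of the symmetric power moments of Kloosterman sums, and proved Evans's formulas in degrees $3$ to $6$. We give a simpler proof of both theorems. Kloosterman sheaves and irregular Hodge theory are replaced by the topology of one pencil and Griffiths transversality. The levels of the modular forms are read off from congruences modulo $3$ and $5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The moments}
Throughout, $p$ is an odd prime, $q$ is a power of $p$, and $\kappa$ is the quadratic character of $\FF_q$, with $\kappa(0)=0$. We choose a nontrivial character $\psi$ of $\FF_p$ and use the same letter for its composites with trace maps. For $a\in\FF_q^\times$ put
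\[ \Kl_2(q;a)=\sum_{x\in\FF_q^\times}\psi(x+a/x). \]
Classically, there are numbers $\alpha_a,\beta_a$ with product $q$ such that $\Kl_2(q^j;a)=-(\alpha_a^j+\beta_a^j)$ for all $j\geq1$. The \textit{twisted moment of degree $k$} is
\[ \tm_k(q)=\sum_{a\in\FF_q^\times}\kappa(a)\sum_{i=0}^k\alpha_a^i\beta_a^{k-i}. \]

Since the square of the quadratic Gauss sum is $\kappa(-1)p$, we have, for $\lambda\in\FF_p^\times$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
\sum_a\kappa(a)\Kl_2(p;a)&=\kappa(-1)p,\\
\sum_a\kappa(a)\Kl_2(p;a)\Kl_2(p;\lambda a)&=p\sum_{u\in\FF_p}\kappa\big(u(u-1)(u-\lambda)\big).
\end{aligned}
\end{equation}
(In the second line, call the two summation variables $x$ and $-ux$. In both lines, sum over $a$ and then over $x$.) In particular $\tm_1(p)=-\kappa(-1)p$ and $\tm_2(p)=-p$.

\subsubsection*{Evans's modularity conjectures}
Evans \cite[\S4]{Evans} related $\tm_3,\tm_4,\tm_6$ numerically to newforms of weights $3,4,6$, and $\tm_5$ to the symmetric square of a newform of weight $3$. Degrees $3$ and $4$ are accessible through hypergeometric character sums \cite{AO,Evans,DGP}. Lim, Tu and Yu \cite{LTY} proved all four formulas by means of Galois representations.

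\subsubsection*{Galois representations}
For the untwisted moments, such representations were constructed by Yun \cite{Yun}. Fres\'an, Sabbah and Yu \cite{FSY} found them in the cohomology of the hypersurface $\sum(y_i+y_i^{-1})=0$. They showed by irregular Hodge theory that the Hodge numbers are at most one, which gives potential automorphy by a theorem of Patrikis and Taylor \cite{PT}. Qin \cite{Qin} extended the Hodge computation to higher rank. The recent preprint \cite{Ising} computes the Hodge numbers of a structure which it identifies with the untwisted one.

The treatment of the twisted moments in \cite{LTY} takes the Hodge numbers and the analysis of bad reduction from \cite{FSY}. It obtains dimensions and determinants from the local study of the Kloosterman sheaf by Fu and Wan \cite{FW} and from Laumon's product formula. The exponent of $2$ in the levels is there only bounded by $8$. The forms are then identified by a database search and, for $k=5$, by computations at all primes up to $2357$.

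\subsection{Main results}
Let $\delta=1$ if $k\equiv2\bmod4$ and $\delta=0$ otherwise, and let $d=\flr{(k+1)/2}-\delta$. Call an odd prime \textit{good} if it exceeds $k$ (for $k$ odd) or $k/2$ (for $k$ even). Frobenius elements are geometric. We reprove the two main theorems of \cite{LTY}.

\begin{thm}[{\cite[Thm.1.2.1]{LTY}}]\label{thm:GR}
For every $k\geq1$ there is a compatible family of continuous representations $\rho_{k,\ell}\colon\Gal(\QQbar/\QQ)\to\GL_d(\QQ_\ell)$, indexed by all primes $\ell$, with the following properties.
\begin{enumerate}
\item At each good $p\neq\ell$ it is unramified, and $\tr\rho_{k,\ell}(\Frob_p)=-\tm_k(p)-\delta p^{k/2}$.
\item $\rho_{k,\ell}\simeq\rho_{k,\ell}^\vee(-k-1)$.
\item It is de Rham at $\ell$, and crystalline if $\ell$ is good.
\item It is potentially automorphic.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.1.2.2]{LTY}}]\label{thm:EC}
Write $a_f(p)$ for the Fourier coefficients of a newform $f$, and label newforms as in \cite{LMFDB}.
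\begin{enumerate}
\item $\tm_3(p)=-p\,a_f(p)$ for $p\geq5$, where $f=f_{\mathrm{48.3.e.a}}$.
\item $\tm_4(p)=-p\,a_f(p)$ for $p\geq3$, where $f=f_{\mathrm{8.4.a.a}}$.
\item $\tm_5(p)=-\big(\frac{-1}{p}\big)p\,a_f(p)^2+\big(\frac{15}{p}\big)p^3$ for $p\geq7$, where $f=f_{\mathrm{60.3.b.a}}$.
\item $\tm_6(p)=-p\,a_f(p)-p^3$ for $p\geq5$, where $f=f_{\mathrm{24.6.a.a}}$.
\end{enumerate}
\end{thm}

The simplification comes from three observations.
\begin{itemize}
\item The involution $y\mapsto-y$ acts trivially on the cohomology of the boundary of the hypersurface. The twisted moments therefore live in a direct summand of the cohomology of a smooth projective variety. Its rank is a count of critical values and its traces are a count of points, so no Kloosterman sheaf is needed.
\item Moving the hypersurface in a pencil gives a variation of Hodge structure of weight $k-1$ and rank at most $k$. One real vanishing cycle shows that none of its $k$ Hodge numbers is zero, so all equal one. This replaces irregular Hodge theory.
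\item The congruence $\Kl_2(p;a)^\ell\equiv\Kl_2(p;\ell^2a)\bmod\ell$, for $\ell=3,5$, gives the determinants and the exact conductors at $2$ when $k\leq6$. This replaces the $\varepsilon$-factors and the machine computation. The only individual moments we evaluate are $\tm_5(3)$, $\tm_5(5)$ and $\tm_6(5)$.
\end{itemize}

The hypersurface with its group action, the use of a toric compactification and of a blow-up of the nodes, and the appeal to \cite{PT} come from \cite{FSY,LTY}. That an irreducible variation has no gap in its Hodge numbers is a familiar consequence of transversality. We combine that idea with the Picard--Lefschetz formula, as in the classical proof of the Noether--Lefschetz theorem. The passage from $\SO_3$ to a modular form for $k=5$ follows \cite[\S4.8]{Serre}, \cite[\S4.7]{Yun} and \cite[\S3.2]{LTY}. The congruence modulo $5$ occurs in \cite[Lemma 3.2.5]{LTY}, where it serves to study the coefficient field. For the behavior of conductors under reduction, compare \cite{Livne}.

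We quote no result of \cite{LTY,FSY,FW,Yun}. The automorphy inputs are those of \cite{LTY}, namely \cite{PT} and the theorem of Khare and Wintenberger. We do not recover the finer information that \cite{LTY} gives for general $k$, such as the bad Euler factors; it is not part of the two theorems.

In \S\ref{sect:coh} we construct the variety and compute its cohomology. Theorems \ref{thm:GR} and \ref{thm:EC} are proved in \S\ref{sect:motives} and \S\ref{sect:mod}. Appendix \ref{sect:data} contains the three moments and the table entries that we use.

\section{Cohomology for the moments}\label{sect:coh}

Let $k\geq3$ and $n=k-1$. Schemes are defined over $\ZZ[1/2]$. Cohomology is that of a geometric fiber, with coefficients in $\QQ$ over $\CC$, and otherwise in $\QQ_\ell$ with $\ell$ prime to the characteristic.

\subsection{The pencil}
On the torus $T=\mathbb G_{\mathrm m}^k$ consider
\[ g=\sum_{i=1}^k(y_i+y_i^{-1}),\qquad K_s=\{g=s\}. \]
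The group $\symgp_k$ permutes the coordinates and preserves each $K_s$. The group $G=\symgp_k\times\{\pm1\}$, in which $-1$ acts by $y\mapsto-y$, preserves $K_0$. Let $\chi(\sigma,e)=\sgn(\sigma)e$. Subscripts $\sgn$ and $\chi$ denote isotypic parts under $\symgp_k$ and $G$.

Let $\overline T$ be the smooth projective toric variety whose fan consists of the Weyl chambers of type $B_k$. It is covered by the affine space with coordinates
\[ z_1=y_2/y_1,\quad\dots,\quad z_{k-1}=y_k/y_{k-1},\quad z_k=1/y_k \]
and by its images under the substitutions $y_i\mapsto y_{\sigma(i)}^{\pm1}$. These substitutions preserve $g$ and commute with $-1$, so one chart suffices for local questions. In this chart the closure $X_s$ of $K_s$ is the zero locus of
\begin{equation}\label{eq:chart}
P_s=z_1\cdots z_k(g-s)=1+z_1+z_1z_2+\dots+z_1\cdots z_{k-1}+z_1\cdots z_k\Big(\sum_{i=1}^kz_i\cdots z_k-s\Big).
\end{equation}
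The boundary $B=X_s\setminus K_s$ is cut out by $z_1\cdots z_k=0$ and does not depend on $s$.

The critical points of $g$ are the points $\varepsilon\in\{\pm1\}^k$. With $y_i=\varepsilon_i(1+u_i)$ we have
\begin{equation}\label{eq:morse}
g=2\sum_i\varepsilon_i+\sum_i\frac{\varepsilon_iu_i^2}{1+u_i},
\end{equation}
so they are nondegenerate. Over $\CC$ there are $k+1$ critical values $2k,2k-4,\dots,-2k$, and above each lies one $\symgp_k$-orbit of critical points. Let $Z$ be the union of the sections $\varepsilon$ with $\sum\varepsilon_i=0$ in $\ZZ$. Let $Y$ be the blow-up of $X_0$ along $Z$, with exceptional divisor $E$. For $k$ odd, $Z$ is empty and $Y=X_0$. The group $G$ acts on $Y$.

In this section we prove the following.

\begin{thm}\label{thm:Y}
\begin{enumerate}
\item $Y$ is projective and flat over $\ZZ[1/2]$. The singular points of $Y_{\FFbar_p}$ are the $\varepsilon$ for which $\sum\varepsilon_i$ is a nonzero multiple of $p$, and they are ordinary double points. In particular $Y$ is smooth at good primes.
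\item $\coH^i(Y_\CC)_\chi=0$ for $i\neq n$. The space $\coH^n(Y_\CC)_\chi$ has dimension $d$ and is a quotient of $\coH^n(X_{0,\CC})_\chi$.
\item For every odd $q$, the geometric Frobenius $F_q$ satisfies
\[ \sum_i(-1)^{n-i}\tr\big(F_q\mid\coH^i(Y_{\FFbar_q})_\chi\big)=b_k(q):=-\frac{\tm_k(q)+\delta q^{k/2}}{q}\in\QQ. \]
\end{enumerate}
\end{thm}

\subsection{Local structures}
We first look at the boundary and then at the nodes.

\begin{lem}\label{lem:boundary}
At each point of $B$ in the chart, $z_1\neq0$ and $\partial P_s/\partial z_1\neq0$. Moreover $\coH^*(B)_\chi=0$, and over $\CC$ restriction gives $\coH^*(X_0)_\chi\simeq\coH^*(K_0)_\chi$.
\end{lem}

\begin{proof}
On $B$ we have $1+z_1+\dots+z_1\cdots z_{k-1}=0$. Hence $z_1\neq0$ and $z_2\cdots z_k=0$, and \eqref{eq:chart} gives $z_1\,\partial P_s/\partial z_1=-1$.

In the chart, $-1$ changes the sign of $z_k$ and fixes the other coordinates. The intersection of $B$ with any torus orbit in the chart is stable under \textit{all} scalings of $z_k$. A connected group acts trivially on cohomology with compact support \cite[Cor.6.5]{DL}. So the $(-1)$-eigenspace of the involution vanishes for each of these strata, and hence for $B$.

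Finally, $X_0$ is smooth along the compact set $B$, so $\coH^i(X_0,K_0)\simeq\coH_{2n-i}(B)$ by duality. The $\chi$-part of this space is zero.
\end{proof}

\begin{lem}\label{lem:nodes}
Let $k=2m$. Then $E$ is smooth over $\ZZ[1/2]$ and $\coH^*(Z)_\chi=0$. The space $\coH^*(E)_\chi$ is $\QQ_\ell(1-m)^{\oplus\delta}$, placed in degree $n-1$.
\end{lem}

\begin{proof}
The set $Z$ is the orbit of $(1,\dots,1,-1,\dots,-1)$. The stabilizer $G_0$ of this point is generated by $\symgp_m\times\symgp_m$ and $\tau=\big(\prod_{i=1}^m(i,m+i),-1\big)$, and it acts by permuting the $u_i$. By \eqref{eq:morse}, the component of $E$ over the point is the smooth quadric
\[ Q=\Big\{\sum_{i=1}^m(u_i^2-u_{m+i}^2)=0\Big\}\subset\mathbb P^{k-1}. \]
By Frobenius reciprocity it suffices to find the $\chi$-parts, under $G_0$, of the cohomology of the point and of $Q$.

The space $\coH^*(Q)$ has a basis formed by the powers of the hyperplane class and the difference $\theta\in\coH^{k-2}(Q)(m-1)$ of the two rulings \cite[Exp.XII]{SGA7}. One ruling contains $\Lambda=\{u_i=u_{m+i}\text{ for all }i\}$, so $\theta$ is Galois invariant. As $m\geq2$, the group $G_0$ contains a transposition, so neither the point nor the powers of the hyperplane class contribute. Transpositions are orthogonal reflections and exchange the rulings, so $\symgp_m\times\symgp_m$ acts on $\theta$ by the sign. The element $\tau$ preserves $\Lambda$ and thus fixes $\theta$. Since $\chi(\tau)=(-1)^{m+1}$, the class $\theta$ contributes exactly when $m$ is odd.
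\end{proof}

Thus $Y$ is smooth along $B$ and along the Cartier divisor $E$. Together with \eqref{eq:morse}, this proves Theorem \ref{thm:Y}(i).

\subsection{The cohomology}

\begin{lem}\label{lem:thimbles}
Let $s\in\CC$. Then $\coH^i(T,K_s)=0$ for $i\neq k$, and $\dim\coH^k(T,K_s)_\sgn$ is the number of critical values other than $s$. Moreover $\dim\coH^k(T,K_0)_\chi=\flr{(k+1)/2}$.
\end{lem}

\begin{proof}
The total space $T\sqcup(B\times\CC)$ of the family $X_s$ is proper over $\CC$. By Lemma \ref{lem:boundary} it has local coordinates $(s,z_2,\dots,z_k)$ along $B\times\CC=\{z_2\cdots z_k=0\}$. Away from the critical points, vector fields on $\CC$ therefore lift to vector fields whose flows preserve $T$. So Lefschetz's theory \cite[\S5]{Lamotke} applies to $g\colon T\to\CC$ as it does to a proper map.

Join $s$ to the other critical values by arcs meeting only at $s$. The preimage of a small disc around $s$ retracts onto $K_s$. Up to homotopy, $T$ is obtained from it by attaching one $k$-cell, the thimble over the arc, for each critical point outside $K_s$. The stabilizer in $\symgp_k$ of a critical point permutes the Morse coordinates $u_i\sqrt{\varepsilon_i/(1+u_i)}$, so it acts on the class of the thimble by the sign. Each critical value $c\neq s$ thus contributes one line to $\coH_k(T,K_s)_\sgn$.

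For $s=0$, take arcs in the upper half-plane for $c>0$ and their negatives for $c<0$. Then $-1$ exchanges the lines belonging to $c$ and $-c$. The number of positive critical values is $\flr{(k+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}(ii)]
The translation $-1$ acts trivially on $\coH^*(T)$. By Lemma \ref{lem:boundary},
\[ \coH^i(X_0)_\chi\simeq\coH^i(K_0)_\chi\simeq\coH^{i+1}(T,K_0)_\chi. \]
This vanishes for $i\neq n$ and has dimension $\flr{(k+1)/2}$ for $i=n$, which settles odd $k$. For even $k$, as $\coH^*(Z)_\chi=0$, the exact sequence of the blow-up reads
\[ \cdots\to\coH^{i-1}(E)_\chi\to\coH^i(X_0)_\chi\to\coH^i(Y)_\chi\to\coH^i(E)_\chi\to\cdots. \]
Lemma \ref{lem:nodes} gives $\coH^i(Y)_\chi=0$ for $i>n$, and Poincar\'e duality gives the same for $i<n$. Hence $\coH^n(Y)_\chi$ is the quotient of $\coH^n(X_0)_\chi$ by a subspace of dimension $\delta$.
\end{proof}

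\begin{proof}[Proof of Theorem \ref{thm:Y}(iii)]
For $(\sigma,e)\in G$ let
\[ T(\sigma,e)=\{y\in T(\FFbar_q)\mid y_i^q=ey_{\sigma(i)}\text{ for all }i\}, \]
and let $N(\sigma,e)$ be the number of zeros of $g$ in this set. By the Lefschetz trace formula for the twisted forms of $K_0$, the alternating trace of $F_q$ on $\coH_{\mathrm c}^*(K_0)_\chi$ is the average of $\chi N$ over $G$.

On $T(\sigma,e)$ we have $g^q=eg$. So $tg$ takes values in $\FF_q$ when $t$ lies in the $\FF_q$-line $\{t^q=et\}$, and
\[ N(\sigma,e)=\frac1q\sum_{t^q=et}\ \sum_{y\in T(\sigma,e)}\psi(tg(y)). \]
For $t\neq0$, the substitution $x=ty$ identifies $T(\sigma,e)$ with $T(\sigma,1)$ and turns $tg(y)$ into $\sum(x_i+a/x_i)$, where $a=t^2$. In particular the term $t=0$ does not depend on $e$, and it cancels in the average. For $t\neq0$ the inner sum is a product over the cycles $c$ of $\sigma$:
\[ \prod_c\Kl_2(q^{|c|};a)=(-1)^k\sgn(\sigma)\prod_c\big(\alpha_a^{|c|}+\beta_a^{|c|}\big). \]
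The last product is the trace of $\sigma\circ\diag(\alpha_a,\beta_a)^{\otimes k}$, so its average over $\symgp_k$ is $\sum_i\alpha_a^i\beta_a^{k-i}$. As $t$ varies, $a$ runs twice through the elements with $\kappa(a)=e$. The average of $\chi N$ is therefore $(-1)^k\tm_k(q)/q$.

Finally $Y=(K_0\setminus Z)\sqcup B\sqcup E$. By Lemmas \ref{lem:boundary} and \ref{lem:nodes}, passing from $K_0$ to $Y$ adds $\delta q^{k/2-1}$ to the alternating trace.
\end{proof}

\section{Galois representations}

We write $\chi_\cyc$ for the $\ell$-adic cyclotomic character, of Hodge--Tate weight $-1$, and $\chi_D$ for the quadratic character of discriminant $D$. By \eqref{eq:gauss}, Theorem \ref{thm:GR} holds for $k=1$ with $\rho_{1,\ell}=\chi_{-4}\chi_\cyc^{-1}$, and for $k=2$ with the zero representation. We keep the assumption $k\geq3$.

\subsection{The motives}\label{sect:motives}
The motive of the moment $\tm_k$ is a Tate twist of the $\chi$-part of $Y_\QQ$.

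\subsubsection*{The \'etale realization}
Put
\[ U_{k,\ell}=\coH^n(Y_{\QQbar},\QQ_\ell)_\chi, \]
and let $\rho_{k,\ell}$ be the semisimplification of $U_{k,\ell}(-1)$. It has dimension $d$.

\begin{prop}\label{prop:etale}
The family $\rho_{k,\ell}$ is compatible, pure of weight $k+1$, and satisfies Theorem \ref{thm:GR}(i)--(iii). It carries a perfect $(-1)^{k+1}$-symmetric pairing with values in $\QQ_\ell(-k-1)$. The Hodge--Tate weight $j$ occurs in $U_{k,\ell}$ with multiplicity $\dim\gr_F^j\coH^n(Y_\CC)_\chi$.
\end{prop}

\begin{proof}
Let $p\neq\ell$ be good. By Theorem \ref{thm:Y} and smooth proper base change, $U_{k,\ell}$ is unramified at $p$ and $\Frob_p^j$ has trace $b_k(p^j)$ for all $j\geq1$. So the characteristic polynomial of $\Frob_p$ is rational and independent of $\ell$. Purity is Deligne's theorem \cite{Deligne}. The assertions at $\ell$ follow from the de Rham and crystalline comparison theorems for smooth projective varieties \cite{Faltings}.

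The cup product is $G$-invariant and $\chi^2=1$, so the pairing is perfect on $U_{k,\ell}$. The semisimplification inherits a pairing of the same kind, by induction on the dimension. Indeed, an irreducible subrepresentation $A$ is either nondegenerate and splits off, or is isotropic. In the second case one passes to the orthogonal sum of $A^\perp/A$ and the hyperbolic space $A\oplus(U_{k,\ell}/A^\perp)$.
\end{proof}

\subsubsection*{The de Rham realization}
We work over $\CC$. For $s$ not a critical value, $X_s$ is smooth. Put
\[ W_s=\ker\big(\coH^n(X_s)\to\coH^n(B)\big)_\sgn=\operatorname{image}\big(\coH^n_{\mathrm c}(K_s)\to\coH^n(X_s)\big)_\sgn. \]
These are sub-Hodge structures of $\coH^n(X_s)$. They form a variation $W$ of weight $n$ on the complement of the critical values.

\begin{prop}\label{prop:W}
The variation $W$ has rank $k$, and $\dim\gr_F^jW_s=1$ for $0\leq j\leq n$.
\end{prop}

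\begin{proof}
We show that the rank is at most $k$ and that none of these $k$ graded pieces is zero.

By Poincar\'e duality, $W_s$ has the same dimension as the image $J$ of $\coH^n(X_s)_\sgn$ in $\coH^n(K_s)$. By Lemma \ref{lem:thimbles}, and because $K_s$ is affine, we have the exact sequence
\[ 0\to\coH^n(T)\to\coH^n(K_s)\to\coH^k(T,K_s)\to\coH^k(T)\to0. \]
The sign parts of the last two terms have dimensions $k+1$ and $1$. Also $J\cap\coH^n(T)=0$, since these spaces have weights $n$ and $2n$. Hence $\dim J\leq k$.

Now take $s$ real and greater than $2k$, and consider the sphere
\[ \gamma=K_s\cap\RR_{>0}^k\simeq\Big\{x\in\RR^k\ \Big|\ \sum_i2\cosh x_i=s\Big\}. \]
It is the vanishing cycle of $(1,\dots,1)$, the only singular point of $X_{2k}$. Permutations preserve it and act on its orientation by the sign, so its class, again written $\gamma$, lies in $W_s$. The form
\begin{equation}\label{eq:omega}
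\omega_s=\Res\frac{\de\log y_1\wedge\dots\wedge\de\log y_k}{g-s}=\pm\Res\frac{\de z_1\wedge\dots\wedge\de z_k}{P_s}
\end{equation}
is holomorphic on $X_s$ and restricts to a real volume form on the sphere. So $\int_\gamma\omega_s\neq0$, and the Hodge component $\gamma^{0,n}$ is nonzero. In particular $\gr_F^0W_s\neq0$. The conjugate component $v=\gamma^{n,0}$ lies in $F^nW_s$ and satisfies $\langle v,\gamma\rangle=\int v\wedge\bar v\neq0$.

Suppose that $F^jW=F^{j+1}W$ for some $1\leq j\leq n$. By Griffiths transversality $F^jW$ is then flat, so $F^jW_s$ is stable under monodromy. It contains $v$. By the Picard--Lefschetz formula \cite[\S6]{Lamotke}, the loop around $2k$ sends $v$ to $v\pm\langle v,\gamma\rangle\gamma$. Hence $\gamma\in F^jW_s$, which contradicts $\gamma^{0,n}\neq0$.
\end{proof}

\begin{cor}\label{cor:regular}
We have $\dim\gr_F^j\coH^n(Y_\CC)_\chi\leq1$ for all $j$, with equality for $j=0$ and $j=n$.
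\end{cor}

\begin{proof}
Recall that $\coH^n(B)_\chi=0$. For odd $k$ this gives $\coH^n(Y)_\chi\subset W_0$, and the bound follows.

For even $k$ we use the limit mixed Hodge structure $\coH^n_{\lim}$ of the family $X_s$ at $0$; see \cite{Steenbrink} and \cite[Ch.11]{PS}. The subvariation $W$ defines a substructure $W_{\lim}$ with $\dim\gr_F^jW_{\lim}=\dim\gr_F^jW_s$. The specialization $\coH^n(X_0)\to\coH^n_{\lim}$ is a morphism of mixed Hodge structures. It is injective because the vanishing cohomology of a node lies in degree $n$. It commutes with $\symgp_k$ and with restriction to $B$, so it embeds $\coH^n(X_0)_\chi$ in $W_{\lim}$. By Theorem \ref{thm:Y}(ii), $\coH^n(Y)_\chi$ is thus a subquotient of $W_{\lim}$. The bound follows since $\gr_F^j$ is exact.

Finally, the form $\omega_0$ of \eqref{eq:omega} transforms by $\chi$. It is holomorphic on $Y$, since by adjunction its order along $E$ is $k-3\geq0$. Together with its conjugate, it gives the two equalities.
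\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GR}]
Only (iv) remains. Consider a compatible family of semisimple representations of $\Gal(\QQbar/\QQ)$ such that
\begin{itemize}
\item it is pure of weight $w$;
\item it is de Rham for all $\ell$ and crystalline for almost all $\ell$, with distinct Hodge--Tate weights that do not depend on $\ell$;
\item it has a perfect $(-1)^w$-symmetric pairing with values in $\QQ_\ell(-w)$.
\end{itemize}
By \cite[Thm.A]{PT}, such a family becomes automorphic over a finite totally real Galois extension of $\QQ$. Proposition \ref{prop:etale} and Corollary \ref{cor:regular} verify the hypotheses, with $w=k+1$.
\end{proof}

Under the same hypotheses the family is strictly compatible \cite[Cor.2.2]{PT}: at each prime, the Frobenius-semisimple Weil--Deligne representation does not depend on $\ell$. We may therefore compute conductors and the action of inertia with any convenient $\ell$.

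\subsection{Modularity}\label{sect:mod}
Let $3\leq k\leq6$, so that $d=3$ for $k=5$ and $d=2$ otherwise. For a prime $v$, let $I_v\subset D_v$ be the inertia and decomposition groups. A bar denotes semisimplified reduction modulo $\ell$. The representation of a newform $f$ is normalized so that $\Frob_p$ has trace $a_f(p)$, and Serre weights are normalized accordingly. We use the following general results.

\begin{itemize}
\item[(A)] An odd irreducible representation $\Gal(\QQbar/\QQ)\to\GL_2(\FFbar_\ell)$ comes from a newform whose weight is its Serre weight and whose level is its conductor \cite{KW,Kisin}. Consequently an odd, irreducible, strictly compatible family of rank two with Hodge--Tate weights $0<w-1$ comes from a newform of weight $w$ \cite[I, Thm.10.1]{KW}. The level of that form is the conductor of the family \cite{Carayol}.
\item[(B)] A continuous, almost everywhere unramified $r\colon\Gal(\QQbar/\QQ)\to\PGL_2(\QQbar_\ell)$ has an almost everywhere unramified lift to $\GL_2(\QQbar_\ell)$. If $r|_{D_\ell}$ is crystalline, this restriction has a crystalline lift. These results are due to Tate, Wintenberger, Conrad and Patrikis; see \cite[\S\S2.1, 3.2]{Patrikis}.
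\end{itemize}

\begin{lem}\label{lem:irred}
For $k=3,4,6$, the representation $U_{k,\ell}$ is absolutely irreducible with Hodge--Tate weights $0,n$. For $k=5$ it is semisimple with weights $0,2,4$.
\end{lem}

\begin{proof}
The weights follow from Corollary \ref{cor:regular} and Hodge symmetry. A constituent of dimension one is de Rham, hence a power of $\chi_\cyc$ up to finite order. By purity its Hodge--Tate weight is $n/2$. So there is no such constituent for $k\neq5$, and at most one for $k=5$. In the latter case no stable line $L$ is isotropic, since $U_{5,\ell}/L^\perp$ would be a second one. Every stable subspace is then nondegenerate and splits off.
\end{proof}

\begin{lem}\label{lem:odd}
Let $(k,p)$ be $(3,3)$, $(5,3)$, $(5,5)$ or $(6,3)$, let $\ell\neq p$, and put $U=U_{k,\ell}$. Then $U$ is tame at $p$ and $U^{I_p}$ has codimension at most one. If $U$ is ramified at $p$, then $\Frob_p$ has trace $b_k(p)$ on $U^{I_p}$.
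\end{lem}

\begin{proof}
By Theorem \ref{thm:Y}(i), the double points of $Y_{\FFbar_p}$ form a single $G$-orbit. The vanishing cohomology of each is a line in degree $n$ \cite[Exp.XV]{SGA7}. The sum $\Phi$ of these lines is induced from a character, so $\dim\Phi_\chi\leq1$. We obtain the exact sequence
\[ 0\to\coH^n(Y_{\FFbar_p})_\chi\to U\to\Phi_\chi\to\coH^{n+1}(Y_{\FFbar_p})_\chi\to0, \]
and $\coH^i(Y_{\FFbar_p})_\chi=0$ in the other degrees. The first term lies in $U^{I_p}$, which gives the bound on the codimension. Inertia acts on $U/U^{I_p}$ through $\det U$, hence by $\pm1$, by self-duality. So wild inertia acts unipotently, and therefore trivially. If $U$ is ramified, the first term equals $U^{I_p}$ and the last one vanishes. Now apply Theorem \ref{thm:Y}(iii).
\end{proof}

The next lemma controls the prime $2$. Let $C$ be the elliptic curve $y^2=x(x-1)(x-9)$, of conductor $24$, and let $a_C(p)=p+1-\#C(\FF_p)$.

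\begin{lem}\label{lem:cong}
For $p>5$ we have
\begin{gather*}
b_3(p)\equiv\chi_{-4}(p)(1+p),\qquad b_4(p)\equiv a_C(p),\qquad b_6(p)\equiv p\,a_C(p)\pmod3,\\
b_5(p)\equiv\chi_{-4}(p)+p\,b_3(p)\pmod5.
\end{gather*}
\end{lem}

\begin{proof}
Put $t_a=-\Kl_2(p;a)$ and $M_j=\sum_a\kappa(a)t_a^j$. From $\alpha_a+\beta_a=t_a$, $\alpha_a\beta_a=p$ and $M_0=0$ we get
\begin{equation}\label{eq:M}
\begin{aligned}
\tm_3(p)&=M_3-2pM_1,&\tm_5(p)&=M_5-4pM_3+3p^2M_1,\\
\tm_4(p)&=M_4-3pM_2,\qquad&\tm_6(p)&=M_6-5pM_4+6p^2M_2.
\end{aligned}
\end{equation}
By \eqref{eq:gauss}, $M_1=-\chi_{-4}(p)p$, $M_2=-p$, and $\sum_a\kappa(a)t_at_{9a}=-p\,a_C(p)$. For $\ell=3,5$ we have, in $\ZZ[\zeta_p]$,
\[ t_a^\ell\equiv-\sum_x\psi(\ell x+\ell a/x)=t_{\ell^2a}\pmod\ell. \]
Modulo $3$ this gives $M_3\equiv M_1$, $M_4\equiv-p\,a_C(p)$ and $M_6\equiv M_2$. Hence
\[ \tm_3(p)\equiv(1+p)M_1,\qquad\tm_4(p)\equiv-p\,a_C(p),\qquad\tm_6(p)\equiv-p-p^2a_C(p). \]
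Modulo $5$ it gives $M_5\equiv M_1$, and hence $\tm_5(p)\equiv M_1+p\,\tm_3(p)$. The assertions follow from the definition of $b_k(p)$.
\end{proof}

A semisimple representation over $\FF_\ell$ of given dimension less than $\ell$ is determined by its traces. By the Chebotarev density theorem, Lemma \ref{lem:cong} therefore says that
\begin{equation}\label{eq:residual}
\begin{aligned}
\overline U_{3,3}&\simeq\chi_{-4}\otimes(1\oplus\chi_{-3}),\qquad&\overline U_{4,3}&\simeq\overline{\coH^1(C)},\\
\overline U_{5,5}&\simeq\chi_{-4}\oplus\overline U_{3,5}(-1),&\overline U_{6,3}&\simeq\overline{\coH^1(C)}(-1).
\end{aligned}
\end{equation}
We combine this with two standard remarks on an $\ell$-adic representation with $\ell$ odd.
\begin{itemize}
\item[(a)] Wild inertia at $2$ acts through a finite $2$-group. The dimension of the invariants of each of its subgroups is unchanged by reduction modulo $\ell$. Hence so is the Swan conductor at $2$.
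\item[(b)] A generator of tame inertia at $2$ is conjugate to its square. If it acts with eigenvalues $\lambda,\lambda^{-1}$ or $1,\lambda,\lambda^{-1}$, then $\lambda^2=\lambda^{\pm1}$, so $\lambda^3=1$.
\end{itemize}
By Proposition \ref{prop:etale}, $\det U_{k,\ell}=\eta_k\chi_\cyc^{-dn/2}$, where $\eta_k^2=1$ and $\eta_k$ does not depend on $\ell$. For even $k$ the pairing is alternating and $\eta_k=1$.

\subsubsection*{The case $k=3$}
Taking determinants in \eqref{eq:residual} gives $\eta_3=\chi_{-3}$, so $U_{3,\ell}$ is odd. By \eqref{eq:residual} and (a), $U_{3,\ell}\otimes\chi_{-4}$ is tame at $2$. With Lemma \ref{lem:odd}, its conductor divides $12$. By (A) it comes from a newform of weight $3$, character $\chi_{-3}$ and level dividing $12$. The only such form is $f_{\mathrm{12.3.c.a}}$, whose twist by $\chi_{-4}$ is $f_{\mathrm{48.3.e.a}}$. This proves Theorem \ref{thm:EC}(i).

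Since the level is exactly $12$, the group $I_2$ has no invariants in $U_{3,\ell}\otimes\chi_{-4}$. By (b), a generator of tame inertia has the two primitive cube roots of unity as eigenvalues. We use this for $k=5$.

\subsubsection*{The cases $k=4$ and $k=6$}
The determinant $\chi_\cyc^{-n}$ is odd. As $C$ has conductor $2^3\cdot3$, its Swan conductor at $2$ is $1$. By \eqref{eq:residual} and (a), the same holds for $U_{k,3}$. Some element of wild inertia thus acts nontrivially, with finite order and determinant one, so it fixes no nonzero vector. The exponent of $2$ in the conductor is therefore $2+1=3$.

For $k=4$ every odd prime is good. So (A) gives a newform of weight $4$ on $\Gamma_0(8)$, and the only one is $f_{\mathrm{8.4.a.a}}$. For $k=6$, (A) and Lemma \ref{lem:odd} give a newform of weight $6$ on $\Gamma_0(8)$ or $\Gamma_0(24)$. There are four of these, and only $f_{\mathrm{24.6.a.a}}$ has $a_f(5)=b_6(5)=-34$. This proves Theorem \ref{thm:EC}(ii) and (iv).

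\subsubsection*{The case $k=5$}
Modulo $5$ we have $\chi_\cyc^2=\chi_5$. Taking determinants in \eqref{eq:residual} gives $\eta_5=\chi_{-4}\chi_{-3}\chi_5=\chi_{60}$. We obtain
\[ r_\ell=U_{5,\ell}(2)\otimes\chi_{60}\colon\Gal(\QQbar/\QQ)\longrightarrow\SO_3(\QQbar_\ell)\simeq\PGL_2(\QQbar_\ell). \]

\begin{prop}\label{prop:lift}
For $\ell>5$, the representation $r_\ell$ has a lift $\widetilde r_\ell$ to $\GL_2(\QQbar_\ell)$ which is crystalline at $\ell$ with Hodge--Tate weights $0,2$ and has determinant $\chi_{-15}\chi_\cyc^{-2}$. Both $\widetilde r_\ell$ and its reduction have conductor $60$.
\end{prop}

\begin{proof}
We first choose a lift of $r_\ell|_{D_v}$ for each prime $v$.

Let $v=2$. By \eqref{eq:residual} and the case $k=3$, the reduction $\overline r_5$ is tame at $2$, and a generator of tame inertia has the three cube roots of unity as eigenvalues. By (a) and (b) the same holds for $r_5$, and by strict compatibility for $r_\ell$. So $r_\ell(I_2)$ has order $3$, and Frobenius acts on it by inversion. After conjugation, $r_\ell(D_2)$ is generated by the classes of
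\[ \begin{pmatrix}\zeta_3&0\\0&\zeta_3^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
These matrices generate a group of order $6$ that maps injectively to $\PGL_2$. This gives a lift of conductor $4$ with unramified determinant.

Let $v=p\in\{3,5\}$. The determinant of $U_{5,\ell}$ is ramified at $p$. By Lemma \ref{lem:odd}, inertia fixes a plane $\Pi\subset U_{5,\ell}(2)$, and some element acts as a reflection in it. So $\Pi$ is nondegenerate. Frobenius acts on $\Pi$ orthogonally with trace $-\tm_5(p)/p^3$, which is nonzero since $\tm_5(3)=6$ and $\tm_5(5)=150$. An element of $\mathrm O(\Pi)$ of determinant $-1$ has trace zero, so Frobenius lies in $\SO(\Pi)$, as does $-1$. Hence $r_\ell(D_p)$ lies in the maximal torus $\SO(\Pi)$ of $\SO_3$, and $r_\ell(I_p)$ has order $2$. Lift this torus to $\{\diag(1,*)\}$. We get a lift of conductor $p$ whose determinant has order $2$ on $I_p$.

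At $v=\ell$ take a crystalline lift by (B). By Lemma \ref{lem:irred}, a Tate twist makes its weights $0,2$. At all other primes take unramified lifts.

Now take a global lift by (B). On each $D_v$ it differs from the chosen lift by a character $\mu_v$, which is unramified for almost all $v$. Since $\Gal(\QQbar/\QQ)^{\mathrm{ab}}=\prod_v\ZZ_v^\times$, there is a global character that agrees with $\mu_v$ on $I_v$ for every $v$. Twisting by its inverse gives $\widetilde r_\ell$. Its determinant is determined by the restrictions to inertia. The groups $I_2,I_3,I_5$ act through groups of order prime to $\ell$, so reduction does not change the conductor.
\end{proof}

We finish with Serre's argument \cite[\S4.8]{Serre}. Since $\tr r_\ell=(\tr\widetilde r_\ell)^2/\det\widetilde r_\ell-1$, we have, for $p\geq7$ and $p\neq\ell$,
\[ \big(\tr\widetilde r_\ell(\Frob_p)\big)^2=c_p:=\Big(\frac{-15}{p}\Big)p^2-\Big(\frac{-1}{p}\Big)\frac{\tm_5(p)}{p}. \]
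The rational number $c_p$ does not depend on $\ell$, and $|c_p|\leq4p^2$ by purity. By Fontaine--Laffaille theory \cite{FL}, the reduction of $\widetilde r_\ell$ is either irreducible of Serre weight $3$, or of the form $\nu_1\oplus\nu_2\overline\chi_\cyc^{-2}$ with $\nu_1,\nu_2$ unramified at $\ell$. In the second case the conductors of the $\nu_i$ divide $60$, so $c_{61}\equiv(1+61^2)^2\bmod\ell$ if $\ell\neq61$. As $|c_{61}|<(1+61^2)^2$, this happens for only finitely many $\ell$.

For all other $\ell>5$ the reduction is odd and irreducible. By (A) it comes from a newform of weight $3$ and level $60$. The character of this form has $2$-power order and is congruent to $\chi_{-15}$, so it equals $\chi_{-15}$. All such newforms are conjugate to $f=f_{\mathrm{60.3.b.a}}$. For fixed $p\geq7$, the algebraic number $a_f(p)^2-c_p$ is thus divisible by a prime above $\ell$ for infinitely many $\ell$. Hence $a_f(p)^2=c_p$, which is Theorem \ref{thm:EC}(iii). \qed

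\appendix
\section{Additional materials}\label{sect:data}

\subsection{Three moments}
We use the notation of \eqref{eq:M}. For $p=3$ one has $t_1=1$ and $t_2=-2$. So $(M_1,M_3,M_5)=(3,9,33)$ and $\tm_5(3)=33-108+81=6$.

For $p=5$, the numbers $t_1,t_4$ are the roots of $t^2+3t+1$, and $t_2,t_3$ are the roots of $t^2-2t-4$. Their first six power sums are
\[ -3,\ 7,\ -18,\ 47,\ -123,\ 322\qquad\text{and}\qquad2,\ 12,\ 32,\ 112,\ 352,\ 1152. \]
Thus $(M_1,\dots,M_6)=(-5,-5,-50,-65,-475,-830)$. This gives $\tm_5(5)=150$ and $\tm_6(5)=45$, so $b_6(5)=-(45+125)/5=-34$.

\subsection{Table entries}
The following standard data can be found in \cite{LMFDB}. The curve $C$ is isomorphic to $y^2=x^3-x^2-24x-36$. It is $2$-isogenous to the modular curve $X_0(24)$ and has conductor $24$. The complete lists of newforms used in \S\ref{sect:mod} are these.
\begin{center}
\renewcommand{\arraystretch}{1.2}
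\begin{tabular}{|c|c|c|l|}
\hline
weight&level&character&newforms\\
\hline
$3$&dividing $12$&$\chi_{-3}$&12.3.c.a, whose twist by $\chi_{-4}$ is 48.3.e.a\\
$4$&$8$&$1$&8.4.a.a\\
$6$&$8$&$1$&8.6.a.a, with $a_f(5)=-74$\\
$6$&$24$&$1$&24.6.a.a, b, c, with $a_f(5)=-34,\ 94,\ 38$\\
$3$&$60$&$\chi_{-15}$&the four conjugates of 60.3.b.a\\
\hline
\end{tabular}
\end{center}
For the last row, the dimension formula gives $\dim S_3(N,\chi_{-15})=2,8,18$ for $N=15,30,60$. The new subspace at level $60$ therefore has dimension $18-2\cdot8+2=4$, and the orbit 60.3.b.a fills it.

\end{document}
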